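\documentclass{webofc}
\usepackage[varg]{txfonts}

\begin{document}

\title{Light-cone law for the equilibration of nonlocal probes\\ in a boost-invariant holographic plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The time at which a large nonlocal probe can lose contact with the far-from-equilibrium stage of a boost-invariant plasma is determined analytically in the holographic approach. The results hold for every quench of finite duration whose dual geometry relaxes to the Bjorken black brane. For a transverse Wilson loop of any shape, this time is asymptotically at least the radius of the largest inscribed disc. Rectangles of width $\ell$ and circles of diameter $\ell$ attain the bound $\ell/2$. For equal-time correlators in the geodesic approximation the time is $\ell/(2v_G)$, where the algebraic number $v_G\simeq1.088$ replaces the value $\sqrt2$ of a static plasma, and a second geodesic reaches back towards the quench as the time approaches $\ell/2$. Geodesic lengths and rectangular Wilson loops are obtained in closed form for sizes comparable to the age of the plasma.
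}

\maketitle

\section{Boost-invariant quench}
\label{sec:quench}
Matter created in a heavy ion collision approaches hydrodynamics while it expands along the beam axis. At strong coupling this process can be modelled through gauge/gravity duality \cite{Maldacena}, by exciting the vacuum with the boundary metric $-d\tau^2+e^{\gamma(\tau)}dx_\perp^2+\tau^2e^{-2\gamma(\tau)}dy^2$ \cite{Chesler}. Here $\tau$ is the proper time and $y$ the rapidity. The profile $\gamma$ is arbitrary up to a time $\tau_f$ and constant afterwards, and we absorb the constant in $x_\perp$ and $y$. The dual geometry is
\begin{equation}\label{metric}
ds_5^2=2\,dr\,d\tau-A\,d\tau^2+S^2dx_\perp^2+\Sigma^2e^{-2B}dy^2,\qquad S\equiv\Sigma e^{B/2}.
\end{equation}
A prime stands for $\partial_r$, and a dot for the derivative $\partial_\tau+\frac A2\partial_r$ along outgoing light rays. Three of Einstein's equations will be needed \cite{Chesler}:
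\begin{equation}\label{einstein}
(\Sigma^2\dot\Sigma)'=2\Sigma^3,\qquad
\Sigma(\dot B)'+\tfrac32(\Sigma'\dot B+B'\dot\Sigma)=0,\qquad
\Sigma''=-\tfrac12B'^2\Sigma .
\end{equation}
Correlators of heavy operators and Wilson loops at time $t_0$ are computed from spacelike extremal surfaces $\mathcal M$ of dimension $n=1$ and $n=2$, respectively \cite{Balasubramanian}. We take $\mathcal M$ smooth and at fixed $y$. It is compact once its boundary is included, up to translations along the side of an infinite rectangle. The minimum of $\tau$ on $\mathcal M$ is denoted by $\tau_*$.

Geodesics, rectangles and circles of size $\ell$ were studied numerically in \cite{Bellantuono2016,Bellantuono} for particular profiles $\gamma$. There a probe is regarded as unaffected by the quench when $\tau_*\ge\tau_f$, and its thermalization time is seen to grow linearly with $\ell$. Analytic results at large $\ell$ are known for strips and spheres when the final state is static \cite{LiuSuh,Ageev}. In Bjorken flow these probes have been computed for sizes much smaller than the inverse temperature \cite{Pedraza,DiNunno}, and for the entanglement entropy there is an effective membrane theory \cite{Mezei} that can be coupled to a fluid \cite{MezeiVirrueta}. Here we derive the relation between $\tau_*$, $t_0$ and $\ell$ for large probes in the expanding plasma. This gives a linear law with exact, quench-independent coefficients, and a bound for loops without any symmetry.

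\section{Late-time geometry}
\label{sec:late}
We assume that the solution is smooth up to the singularity $\Sigma=0$, that no light ray emerges from the singularity, and that Bjorken flow sets in at late times. With the shift freedom of $r$ fixed by $S=r+O(r^{-3})$, the last assumption means that for $r\ge r_h/3$
\begin{equation}\label{hyp}
\frac{A}{r^2}=1-\frac{r_h^4}{r^4}\,[1+o(1)],\qquad
\frac Sr=1+\frac{r_h^4}{r^4}\,o(1),\qquad
\Sigma^3=\tau r^3[1+o(1)] .
\end{equation}
Here $r_h=\pi T=\pi\Lambda^{2/3}\tau^{-1/3}$, and the scale $\Lambda$ depends on the quench. Each $o(1)$ is a smooth function of $r_h/r\in[0,3]$ and $\ln\tau$ that tends to zero uniformly, with its derivatives, as $\tau\to\infty$. This is the behavior of the hydrodynamic solution \cite{Janik,Heller,Kinoshita}. The form of the viscous terms will play no role.

Let $z=1/S$ and $\zeta=r_hz$, and let $\hat g$ be $z^2$ times the metric of the slice $y=\mathrm{const}$. It is the sum of $dx_\perp^2$ and of a two-dimensional metric with
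\begin{equation}\label{ghat}
\hat g^{\tau\tau}=0,\qquad \hat g^{\tau z}=-S'=-1+\zeta^4o(1),\qquad
\hat g^{zz}=\frac{2S'\dot S}{S^2}=1-\zeta^4[1+o(1)] .
\end{equation}
In what follows $c$ and $C$ are positive constants independent of the probe.

We first show that there is a time $\bar\tau\ge\tau_f$ such that, for $\tau\ge\bar\tau$,
\begin{equation}\label{signs}
S'>0\ \text{ on and outside the event horizon},\qquad \dot S<0\ \text{ on and behind it}.
\end{equation}
Let $\Gamma$ be the curve $r=r_h/2$, and consider late times. Outside $\Gamma$, Eq.~\eqref{hyp} gives $S'>0$ and shows that $\dot S$ vanishes on a single curve $\zeta=1+o(1)$. Along that curve $S$ decreases like $r_h$, so $dS/d\tau=S'(dr/d\tau-A/2)<0$, and outgoing rays cross it only outwards. A ray with $\dot S\ge0$ therefore escapes to the boundary. A ray on which $\zeta$ exceeds $1$ by a fixed amount falls through $\Gamma$ and cannot return. Hence the horizon lies at $\zeta=1+o(1)$, and \eqref{signs} holds outside $\Gamma$.

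Inside $\Gamma$ we use \eqref{einstein}. The third equation gives $\Sigma'>0$ and thus $\Sigma^3\le C$. The first bounds $\Sigma^2\dot\Sigma$ by its value on $\Gamma$, which is below $-c\,\tau^{-1/3}$. An outgoing ray can then spend only a time $O(\tau^{1/3})$ inside $\Gamma$. Consequently, both past-directed radial rays from a late interior point meet $\Gamma$ at late times, and they bound a compact triangle with it. For $\sigma=\ln S$, the first two equations in \eqref{einstein} give the equivalent relations
\begin{equation}
(\Sigma^{3/2}\dot\sigma)'=\Sigma^{3/2}\Big(2-\frac{3\dot\Sigma}{2\Sigma}\sigma'\Big),\qquad
(\sigma')^{\cdot}+\Big(\frac{A'}2+\frac{3\dot\Sigma}{2\Sigma}\Big)\sigma'=2-\frac{3\Sigma'}{2\Sigma}\dot\sigma .
\end{equation}
On $\Gamma$ one has $\sigma'>0>\dot\sigma$. As long as $\sigma'\ge0$ in the triangle, the first relation, integrated inwards, gives $\dot\sigma<0$. The second then prevents $\sigma'$ from reaching zero. This proves \eqref{signs}.

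Any $\bar\tau$ with the property \eqref{signs} can be used below, including $\tau_f$ if the two signs hold from the end of the quench. We call $\mathcal M$ \emph{decoupled} if $\tau_*\ge\bar\tau$. The \emph{decoupling time} $t_d$ of a probe is the infimum of the times $t_0$ at which it has a decoupled surface. Before $t_d$, every extremal surface enters the region $\tau<\bar\tau$.

Decoupled surfaces can be located with barriers, in the spirit of \cite{Hubeny,EngelhardtWall}. Let $\Pi^{ab}$ be the inverse of the metric induced by $\hat g$ on $\mathcal M$, and define
\begin{equation}\label{Q}
Q[\phi]=\Pi^{ab}\hat\nabla_a\hat\nabla_b\phi-\frac nz\,\hat g(d\phi,dz).
\end{equation}
Since $\mathcal M$ has zero mean curvature in the metric $\hat g/z^2$, $Q[\phi]$ equals the Laplacian of $\phi|_{\mathcal M}$ at its critical points. Thus $Q>0$ excludes an interior maximum, and $Q<0$ an interior minimum.

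As a first application, let $w$ label the outgoing rays and increase towards the future. The Hessian of a null coordinate in two dimensions is proportional to $dw\otimes dw$. At a critical point on $\mathcal M$, therefore, $Q[w]$ has the sign of $-\dot S$, and likewise $Q[\tau]=nS'/z$. By \eqref{signs}, $w$ has no maximum on or behind the horizon, so a decoupled surface lies outside it. Then $\tau$ has no interior maximum either, and on $\mathcal M$
\begin{equation}\label{range}
\bar\tau\le\tau\le t_0,\qquad z\le C/r_h(\tau)\le Ct_0^{1/3},\qquad \zeta\le1+o(1)\ \text{ as }\tau\to\infty .
\end{equation}

Next we show that $\tau$ cannot stay nearly constant over a wide region. Put $\rho=(|x_\perp-x_0|^2+t_0)^{1/2}$ and $\hat z=\int_r^\infty dr/S^2$, and consider $\phi=\tau+\epsilon\hat z-\epsilon\rho$. The two-dimensional metric reads $-F d\tau^2-2d\tau\,d\hat z$, where in the exterior $F$ is bounded and its first derivatives are $O(r_h)$. For small $\epsilon$, a unit vector $X$ annihilated by $d\phi$ has $X^{\hat z}=O(\epsilon^{-1/2})$, $X^\tau=O(\epsilon^{1/2})$ and $X^\perp=O(1)$. The Hessian of $\tau$ has only a $\tau\tau$ component, that of $\hat z$ has no $\hat z\hat z$ component, and that of $\rho$ is $O(t_0^{-1/2})$. The first term in \eqref{Q} is then $O(\epsilon r_h)$, while the second is $n[S'+O(\epsilon)]/z\ge c\,r_h$. For a fixed small $\epsilon$, $\phi$ has no interior maximum.

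Suppose now that $\mathcal M$ has a point above $x_0$, at time $\tau(x_0)$, and that the disc of radius $D$ around $x_0$ avoids $\partial\mathcal M$. Maximizing $\phi$ above the disc, we find a point of $\mathcal M$ above its edge with
\begin{equation}\label{plateau}
\tau\ge\tau(x_0)+cD-Ct_0^{1/2}.
\end{equation}

\section{Wilson loops of arbitrary shape}
\label{sec:loops}
Let the contour enclose a region $\Omega$ of the transverse plane. We denote by $d(x_\perp)$ the distance from the contour, and by $R=\max_\Omega d$ the inradius. The surface has a point above each $x_\perp\in\Omega$, because its boundary winds once around $x_\perp$. If the surface is decoupled, \eqref{plateau} gives $R\le Ct_0$. We will show that above $\Omega$, as $t_0\to\infty$ and uniformly in the shape,
\begin{align}
\tau&\le t_0-d(x_\perp)+o(t_0)&&\text{for every decoupled surface},\label{upper}\\
\tau&= t_0-d(x_\perp)+o(t_0)&&\text{if also $\Omega$ is convex and $\tau_*\ge\delta t_0$},\label{cone}
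\end{align}
where $\delta>0$ is any fixed number.

Let $\psi(\tau,z)$ increase towards the future, with timelike gradient of norm $N$. Set $U=-\hat\nabla\psi/N$, and let $e$ be the unit vector orthogonal to $U$ in the $(\tau,z)$ plane. In this frame the Hessian of $\psi$ has components $U(N)$, $e(N)$ and $-NH$, with $H=\hat\nabla\cdot U$. Therefore, for $n=2$,
\begin{equation}\label{frame}
Q[\psi]=U(N)\,\Pi^{UU}+2e(N)\,\Pi^{Ue}-NH(\Pi^{ee}-1)-N\Theta,\qquad \Theta\equiv H-\frac{2U(z)}{z}.
\end{equation}
Given a function $N_0(\zeta)\le1$, we choose
\begin{equation}\label{psi}
\psi=\tau+\frac1{r_h}\int_0^\zeta\frac{N_0^2\,d\zeta}{1+N_0V},\qquad V=\sqrt{N_0^{-2}-1+\zeta^4}.
\end{equation}
On $\mathcal M$ one has $0\le\psi-\tau\le Ct_0^{1/3}$, and $\psi=t_0$ on the contour. In the static approximation, where $r_h$ is frozen and the $o(1)$ terms in \eqref{ghat} are dropped, direct substitution gives
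\begin{equation}\label{static}
N=N_0,\qquad U(z)=V,\qquad H=\partial_zV,\qquad\Theta=z^2\partial_z(V/z^2).
\end{equation}

To obtain \eqref{upper}, take constants $0<k<N_0<1$ and $\phi=\psi-k\rho$. At late times $d\phi$ is uniformly timelike. At a critical point the tangent plane lies in the Euclidean space $\ker d\phi$, which contains $e$, so $\Pi$ is bounded and $\Pi^{ee}\le1$. The corrections to \eqref{static} and the Hessian of $\rho$ then contribute $o(r_h)$, and
\begin{equation}
Q[\phi]\ge\frac{2N_0(N_0^{-2}-1)}{zV}-o(r_h)>0
\end{equation}
for $\tau$ larger than some $\tau_1(k,N_0)$. The maximum of $\phi$ is thus attained either on the contour, where $\phi\le t_0-k\,d(x_0)$, or at $\tau\le\tau_1$, where $\phi\le C$. Evaluating $\phi$ above $x_0$ and letting $k\to1$, we obtain
\begin{equation}
\tau\le\max\{t_0-d(x_0),0\}+o(t_0).
\end{equation}
If $R\ge(1+2\eta)t_0$ for a fixed $\eta>0$, this gives $\tau=o(t_0)$ above a disc of radius $\eta t_0$ around a point where $d=R$, in contradiction with \eqref{plateau}. Hence $R\le t_0+o(t_0)$, and \eqref{upper} follows.

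For \eqref{cone}, choose a supporting line of $\Omega$ as $x_1=0$, with $x_1\le0$ on $\Omega$, and consider $\psi-kx_1$ with $k>1$. Its level sets are timelike, so the tangent planes can be arbitrarily boosted and all of them must be controlled. In the $U$, $e$, $x_2$ components the inverse metric of a level set is $\mathrm{diag}(-\kappa,1,1)$, with $\kappa=(1-N^2/k^2)^{-1}$. If $\nu$ is the unit timelike normal to $\mathcal M$ within the level set, then
\begin{equation}
\Pi^{UU}=(\nu^U)^2-\kappa\ge0,\qquad\Pi^{Ue}=\nu^U\nu^e,\qquad\Pi^{ee}=1+(\nu^e)^2 .
\end{equation}
Since $Q[x_1]=0$, completing the square in $\nu^e$ gives, for $H>0$,
\begin{equation}\label{square}
Q\le\Big[U(N)+\frac{e(N)^2}{NH}\Big]\Pi^{UU}+\Big[\kappa\frac{e(N)^2}{NH}-N\Theta\Big].
\end{equation}
We take $N_0^{-2}=1+\epsilon(\zeta^4+\zeta^5)$, so that $V=\zeta^2\sqrt{1+\epsilon+\epsilon\zeta}$, and put $\omega=1/(\tau r_h)$, which tends to zero. The integrand in \eqref{psi} is $1+O(\zeta^2)$, whence $\partial_\tau\psi=1+O(\omega\zeta^3)$ at fixed $z$ and $U(\tau)=1+O(\zeta^2)$. By \eqref{ghat}, both $N-N_0$ and $U(z)-V$ have the form $O(\omega\zeta^3)+\zeta^4o(1)$. A $z$ derivative of such terms costs a factor $r_h/\zeta$, and a $\tau$ derivative a factor $r_h\omega$. For fixed small $\epsilon$ and large $\tau$ it follows that
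\begin{equation}
\begin{aligned}
&H\ge r_h\zeta,&&|e(N)|\le Cr_h(\epsilon\zeta^3+\omega\zeta^2),\\
&\Theta\ge\tfrac13\epsilon r_h\zeta^2,\qquad&&U(N)\le r_h(-\epsilon\zeta^5+C\omega\zeta^4+C\omega^2\zeta^3),
\end{aligned}
\end{equation}
with $C$ independent of $\epsilon$. If $\epsilon$ is small enough for the given $k$, the second bracket in \eqref{square} is negative. The first is at most $r_h(-\frac12\epsilon\zeta^5+C\omega\zeta^4+C\omega^2\zeta^3)$. The maximum of this expression over $\zeta$ is $O(r_h\omega^5)$, which is $o(1/t_0)$ for $\tau\ge\delta t_0$.

To make the first bracket negative as well, replace $\psi$ by $G(\psi)=\psi-\eta\psi^2/(2t_0)$, with $\eta>0$ small. This leaves $U$, $e$, $H$ and $\Theta$ unchanged and decreases $\kappa$. It multiplies both brackets by $dG/d\psi\in[1-2\eta,1]$ and adds $-\eta N^2/t_0$ to the first. Hence $Q<0$ at every critical point of $G(\psi)-kx_1$, and the minimum lies on the contour, so that $G(\psi)-kx_1\ge G(t_0)$ on $\mathcal M$. Above $\Omega$ this implies
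\begin{equation}
(1-\eta)(t_0-\tau)\le k|x_1|+Ct_0^{1/3}.
\end{equation}
For the nearest supporting line $|x_1|=d$. Letting $k\to1$ and $\eta\to0$, and using \eqref{upper}, we obtain \eqref{cone}.

\section{Geodesics, rectangles and circles}
\label{sec:symmetric}
The three probes of \cite{Bellantuono2016,Bellantuono} can be treated for all $\tau_*\ge\bar\tau$. As in those works, the string surfaces are taken to be a translation-invariant strip or a rotation-invariant disc. The profiles $\tau(x)$, $r(x)$ extremize
\begin{equation}
\int dx\,x^qS^n\sqrt K,\qquad K=1+\frac{2u\,r_x-Au^2}{S^2},\qquad u=\frac{d\tau}{dx},
\end{equation}
with $(n,q)=(1,0)$, $(2,0)$ and $(2,1)$ for the geodesic, the rectangle and the circle. For $q=0$ the quantity $J=S^n/\sqrt K$ is conserved. Variation of $r$ gives
\begin{equation}\label{ueq}
u_x=K\Big(nSS'-\frac{qu}x\Big)-\Big(\frac{A'}2-\frac{2\dot S}S\Big)u^2 .
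\end{equation}
By \eqref{signs}, $\tau$ has a single critical point on a decoupled profile. We place this tip at $x=0$ and consider $x>0$. For $q=0$ the other leg is treated in the same way, with no need for reflection symmetry. In terms of $p=u/S^{2n}$, Eq.~\eqref{ueq} implies
\begin{equation}
\frac{dp^2}{d\tau}\le2nS'S^{1-4n}-\Big[A'+4(n-1)\frac{\dot S}S\Big]p^2 .
\end{equation}
The bracket is bounded below, and at late times it equals $2S[n+(2-n)\zeta^4+o(1)]$. Thus $p$ is bounded on finite time intervals, and at late times it decreases whenever $p>CS^{-2n}$. With \eqref{range} this gives
\begin{equation}\label{ubound}
u\le C\zeta^{-2n}.
\end{equation}

Consider a sequence of decoupled profiles with $t_0\to\infty$. A point is called \emph{inner} if its distance $|\Delta\tau|+|\Delta x|$ from the endpoints exceeds $t_0^{1/2}$. Choose inner points at which $\tau/z\to\infty$ and, for the circle, $x/z\to\infty$, and magnify the coordinates around them by $1/z$. The profiles are geodesics of $x^{2q}z^{-2n}\hat g$. Along a subsequence their directions converge and $\zeta^4\to m\in[0,1]$. By continuous dependence on the data, they converge to a spacelike or null geodesic through $z=1$ of the static metric
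\begin{equation}
z^{-2n}\left[-(1-mz^4)d\tau^2-2d\tau\,dz+dx^2\right].
\end{equation}
In a suitable parameter $\lambda$, the limit has constant $P=x_\lambda$ and $E=(1-mz^4)\tau_\lambda+z_\lambda$. It obeys $z_\lambda^2=E^2+(1-mz^4)(\mu z^{-2n}-P^2)$ with a constant $\mu\ge0$, and
\begin{equation}\label{zeq}
z_{\lambda\lambda}=z^3\left[2mP^2-\mu\left(nz^{-2n-4}+(2-n)mz^{-2n}\right)\right].
\end{equation}

The limit stays in $mz^4\le1$. It cannot reach $z=0$ at finite $\lambda$, since it would do so transversally, and the original profiles would then end within a distance $O(t_0^{1/3})$ of inner points. Nor can $\tau$ diverge at finite $\lambda$, by \eqref{ubound} if $m>0$ and by $\tau_\lambda=E-z_\lambda$ if $m=0$. The solution therefore exists for all real $\lambda$.

The bracket in \eqref{zeq} is nondecreasing in $z$. If it were positive somewhere, which requires $m>0$, $z$ would grow without bound in one direction of $\lambda$. If it were negative somewhere, $z$ would reach zero. So the bracket vanishes, and the positive linear function $z(\lambda)$ is constant. Moreover $P\neq0$, for otherwise the whole tangent vector would vanish. The vanishing of the bracket fixes $K=\mu/P^2$, and for $m<1$ the relation $K=1-(1-m)u^2$ fixes $u$:
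\begin{equation}\label{slow}
K=\frac{2\zeta^4}{n+(2-n)\zeta^4}+o(1),\qquad
\Big(\frac{dx}{d\tau}\Big)^2=1+\frac{2-n}{n}\,\zeta^4+o(1).
\end{equation}
For $m=1$, Eq.~\eqref{ueq} becomes $u_x=n-2u^2$. Its bounded solutions either have $u^2=n/2$, in agreement with \eqref{slow}, or pass through a tip. Hence \eqref{slow} holds uniformly at inner points with $x,\tau\ge t_0^{1/2}$. Since $u=0$ is possible only for $m=1$, we also learn that for $q=0$ an inner tip with $\tau_*\to\infty$ has $\zeta\to1$. The constant-$z$ solutions are the critical surfaces of \cite{LiuSuh}, which also underlie \cite{Mezei,Ageev}. The argument shows that every long decoupled profile in the expanding plasma has to follow them.

The rest of the profile extends only by $O(t_0^{1/2})$ in both $\tau$ and $x$. Near the endpoints this holds by definition, and for $\tau\le t_0^{1/2}$ it follows from \eqref{plateau}. For $x\le t_0^{1/2}$ it is enough to check that $u$ is bounded at inner points. Eq.~\eqref{ubound} ensures this unless $\zeta$ is small. If $\zeta$ is small, the limit above gives $u\simeq1$, except for the circle where $x/z\le C$. In that region the first term of \eqref{ueq} is negative for large $u$, so $du/d\tau\le-(A'/2-2\dot S/S)u$. The coefficient in parentheses is bounded, and at late times it equals $2S\zeta^4[1+o(1)]>0$. Thus $u$ is bounded there too.

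Let $\tau_*/t_0\to s\in[0,1]$. For $n=2$, integrating \eqref{slow} gives
\begin{equation}\label{loopsize}
\frac{\ell}{2t_0}\to1-s\qquad\text{(rectangle and circle)}.
\end{equation}
For the geodesic $K=S^2/J^2$, and $J$ is the value of $S$ at the tip. If $0<s<1$, then $J/r_h(\tau_*)\to1$, and \eqref{slow} determines the depth of the curve at each time:
\begin{equation}\label{depth}
\Big(\frac{\tau_*}{\tau}\Big)^{2/3}=\frac{2\zeta^6}{1+\zeta^4}+o(1).
\end{equation}
Along the limiting curve $dx=\sqrt{1+\zeta^4}\,d\tau=-2^{-3/2}\tau_*(9+12\zeta^4+3\zeta^8)\zeta^{-10}d\zeta$. Integrating from $\zeta=1$ to the value $\xi$ reached at $\tau=t_0$, we find
\begin{equation}\label{geosize}
s=\Big(\frac{2\xi^6}{1+\xi^4}\Big)^{3/2},\qquad
\frac{\ell}{2t_0}\to v(\xi)\equiv\frac{5+12\xi^4+15\xi^8-32\xi^9}{5(1+\xi^4)^{3/2}} .
\end{equation}
This also holds at the ends of the range. For $s=1$ it is immediate. For $s=0$, the bound $J\ge c\,r_h(\tau_*)$ forces $\zeta\to0$ wherever $\tau/t_0$ is bounded below, so $\ell/(2t_0)\to1=v(0)$.

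For $0<s<1$ the observables follow in the same way. Since $J$ is of order $r_h^n$, the parts of the profile not covered by \eqref{slow} are subleading once the boundary divergence is subtracted. On the rest, the element $S^n\sqrt K\,dx$ tends to $\sqrt2\,r_h\zeta\,d\tau$ for $n=1$ and to $r_h^2d\tau$ for $n=2$. The geodesic length and the area per unit length of the rectangle are therefore
\begin{equation}\label{values}
\mathcal L\simeq\frac{6\sqrt2}5\,r_h(t_0)\,t_0\,\frac{\xi(3+5\xi^4-8\xi^5)}{1+\xi^4},\qquad
\mathcal A_R\simeq6\,r_h(t_0)^2t_0\Big[1-\Big(1-\frac{\ell}{2t_0}\Big)^{1/3}\Big].
\end{equation}
For $\ell\ll t_0$ they reduce to the equilibrium values $r_h\ell$ and $r_h^2\ell$. As a further check, Eqs.~\eqref{geosize} and \eqref{values} satisfy the Hamilton--Jacobi relation $\partial\mathcal L/\partial\ell=J=r_h(t_0)s^{-1/3}$.

It remains to show that these profiles exist. Start from a tip $(\tau_*,r_*)$ on or outside the horizon, with $\tau_*\ge\bar\tau$ and $r_x=0$. Let $t_0(\tau_*,r_*)$ be the time at which the solution reaches the boundary through the exterior, and set $t_0=\infty$ if it does not. Arrival is transversal, so $t_0$ is continuous where it is finite. If $t_0$ stays bounded along a convergent sequence of tips, so does $\ell$, by \eqref{plateau}. The limiting profile is then monotonic and bounded in $\tau$ and $x$, so it must end by running radially to the boundary. Thus $t_0$ is continuous also where it is infinite.

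Now $t_0\to\tau_*$ as $r_*\to\infty$, while $t_0=\infty$ for tips on the horizon, by Sect.~\ref{sec:late}. Over any closed interval of $\tau_*$ below a given $t_0$, the corresponding level set is compact and separates the horizon from large $r_*$. It therefore contains a connected piece spanning the interval, along which $\ell$ varies continuously. It follows that every $s$ occurs, and that for large $t_0$ every $\ell/(2t_0)$ in the interior of the ranges \eqref{loopsize} and \eqref{geosize} is attained.

\section{Hierarchy among decoupling times}
\label{sec:hierarchy}
We can now collect the results, none of which depends on $\gamma(\tau)$, $\Lambda$ or $\bar\tau$. For Wilson loops, Eqs.~\eqref{upper} and \eqref{loopsize} give
\begin{equation}\label{tloop}
t_d\ge R\,[1-o(1)]\quad\text{(any contour)},\qquad
t_d=\frac\ell2\,[1+o(1)]\quad\text{(rectangle and circle)}.
\end{equation}
The bound is set by the inradius, whatever the area or the diameter of the loop. By \eqref{cone}, a convex loop samples each point of its interior at the retarded time $t_0-d(x_\perp)$.

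For the correlator, Eq.~\eqref{geosize} gives
\begin{equation}
\frac{dv}{d\xi}=\frac{6\xi^3(3+\xi^4)(1+5\xi^4-16\xi^5)}{5(1+\xi^4)^{5/2}} .
\end{equation}
The function $v$ rises from $v(0)=1$ to a single maximum $v_G$ and then falls to $v(1)=0$. The maximum is at the positive root $\xi_G\simeq0.654$ of $16\xi^5=1+5\xi^4$, and
\begin{equation}\label{tgeo}
t_d=\frac{\ell}{2v_G}\,[1+o(1)]\simeq0.460\,\ell,\qquad v_G=\sqrt{1+\xi_G^4}\simeq1.088 .
\end{equation}
Local observables decouple at a time independent of $\ell$, correlators at $0.460\,\ell$, and rectangular and circular loops at $0.5\,\ell$. In a static plasma the corresponding velocities are $\sqrt2$ for geodesics and $1$ for loops \cite{LiuSuh}. The expansion thus delays the correlator by $30\%$, although its rate tends to zero, and it does not delay the loops. The reason is that a long geodesic moves away from the horizon as the plasma cools, according to \eqref{depth}, and only for $n=1$ does the velocity in \eqref{slow} depend on the depth.

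For $1/(2v_G)<t_0/\ell<1/2$ there are two branches of decoupled geodesics. They meet at $\xi_G$, and the relation $\partial\mathcal L/\partial\ell\propto s^{-1/3}$ shows that the one with the earlier tip is the shorter. On this branch $s\to0$ as $t_0/\ell\to1/2$, and at later times only the other branch is left. Multiple branches are also known in collapse geometries \cite{HubenyMaxfield}. Here both lie in the hydrodynamic region, outside the horizon.

Setting $s=0$ in \eqref{loopsize} and \eqref{geosize} gives a law common to the three probes:
\begin{equation}\label{half}
\frac{t_0}{\ell}\to\frac12\qquad\text{whenever }\ \bar\tau\le\tau_*=o(\ell),\quad\ell\to\infty .
\end{equation}
If \eqref{signs} holds from $\tau_f$ on, this fixes the slope of the time $\tilde t_0(\ell)$ of \cite{Bellantuono2016,Bellantuono}, at which $\tau_*=\tau_f$. The half-life $t_{1/2}(\ell)$ of those works has the same slope provided the deviation from hydrodynamics halves while $\tau_*=o(\ell)$. This proviso depends on the reference metric used to define the deviation, and we have not proved it.

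Two further points are left open. First, we have not compared decoupled surfaces with real surfaces that cross the quench, or with complex saddles. The times \eqref{tloop} and \eqref{tgeo} are thus lower bounds on the time from which a decoupled surface dominates. Second, if gradients of $r$ are neglected, the area element of a general string surface is $[r^4(1-|\nabla\tau|^2)+r_h^4|\nabla\tau|^2]^{1/2}d^2x_\perp$. Eq.~\eqref{cone} then suggests the retarded area law
\begin{equation}
-\ln\langle W\rangle\simeq\frac{\pi}{2\alpha'}\int_\Omega d^2x_\perp\;T^2\big(t_0-d(x_\perp)\big).
\end{equation}
For the decoupled surface of the rectangle this is Eq.~\eqref{values}. For other convex contours it remains a conjecture.

\end{document}
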